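\documentclass[a4paper]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\def\longbox#1{\parbox{0.85\textwidth}{#1}}
\newcommand{\one}{\mathbf{1}}

\title{On the choosability of dense claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gravier and Maffray conjectured that the choice number of a claw-free
graph always equals its chromatic number.  We prove this for every
sufficiently large claw-free graph, perfect or not, whose chromatic
number is at least a fixed proportion of its order.  Hence the
conjecture holds for all large dense claw-free graphs, and it has at
most finitely many counterexamples of any given stability number.  It
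also follows that the list edge-coloring conjecture holds for every
multigraph whose maximum degree is large enough in terms of its order.
\end{abstract}

\section{Introduction}

Graphs and multigraphs are finite and have no loops.  We write
$\chi(G)$, $\omega(G)$, $\alpha(G)$ and $\Delta(G)$ for the chromatic
number, clique number, stability number and maximum degree of $G$.
Suppose that a list $L(v)$ of colors is given for each vertex $v$.  An
\emph{$L$-coloring} is a proper coloring in which every vertex gets a
color from its own list.  The graph is \emph{$k$-choosable} if it has
an $L$-coloring whenever all lists have size $k$, and the least such
$k$ is its \emph{choice number} $ch(G)$.  These notions are due to
Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}.  We
always have $ch(G)\ge\chi(G)$, and the gap is unbounded already for
bipartite graphs.

\medskip

For edge-colorings no gap is expected.  Let $\chi'(H)$ and $ch'(H)$
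denote the chromatic number and the choice number of the line-graph of
a multigraph $H$.
\begin{conjecture}[List edge-coloring conjecture]\label{conj:edge}
The equality $ch'(H)=\chi'(H)$ holds for all multigraphs $H$.
\end{conjecture}
Galvin \cite{Gal} proved this for bipartite multigraphs.  It is also
known for line-perfect multigraphs \cite{PetW}, for multicircuits
\cite{Woo} and for certain nearly bipartite multigraphs \cite{PT}.  In
general, Kahn \cite{Kahn} proved that $ch'(H)=(1+o(1))\chi'(H)$ as
$\Delta(H)\to\infty$.

\medskip

A graph is \emph{claw-free} if no vertex has three pairwise
non-adjacent neighbors.  Line-graphs are claw-free, so the next
conjecture contains the previous one.
\begin{conjecture}[Gravier and Maffray \cite{GM97,GM98}]\label{conj:claw}
The equality $ch(G)=\chi(G)$ holds for all claw-free graphs $G$.
\end{conjecture}
Much of the work on this problem concerns perfect graphs, for which a
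decomposition theorem is available.  Gravier and Maffray \cite{GM04}
settled the perfect case for $\omega\le 3$, and Gravier, Maffray and
Pastor \cite{GMP} for $\omega\le 4$.  Recently Narayanan, Vasudevan
and Somasundaram \cite{NVS} treated all elementary graphs, and Mishra,
Narayanan and Shankar \cite{MNS} all claw-free perfect graphs.

Less is known without perfection (see the survey \cite{VSN}).  The
conjecture holds for powers of cycles \cite{PrW}, and for claw-free
graphs with $\alpha(G)\le 2$ or with at most $2\chi(G)+2$ vertices
\cite{GM98}.  For slightly smaller order, claw-freeness is not needed.
\begin{theorem}[Noel, Reed and Wu \cite{NRW}]\label{thm:nrw}
If a graph $G$ has at most $2\chi(G)+1$ vertices, then
$ch(G)=\chi(G)$.
\end{theorem}
Our main result is that, for large claw-free graphs, the factor $2$
can be replaced with any constant.
\begin{theorem}\label{thm:main}
For every integer $m\ge1$ there is an integer $k_0$ such that every
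claw-free graph $G$ with $\chi(G)\ge k_0$ and $|V(G)|\le m\chi(G)$
satisfies $ch(G)=\chi(G)$.
\end{theorem}
The claw cannot be replaced with a larger star.  The complete
$k$-partite graph with parts of size $3$ has no induced $K_{1,4}$, and
its choice number is $\lceil(4k-1)/3\rceil$ by a theorem of Kierstead
\cite{Kie}.

\begin{corollary}\label{cor}
Let $\varepsilon>0$ and let $s$ be a positive integer.
\begin{enumerate}
\item[(a)] Conjecture~\ref{conj:claw} holds for all sufficiently large
claw-free graphs $G$ with $\Delta(G)\ge\varepsilon|V(G)|$, in
particular for those with at least $\varepsilon|V(G)|^2$ edges.
\item[(b)] Conjecture~\ref{conj:claw} holds for all but finitely many
claw-free graphs $G$ with $\alpha(G)\le s$.
\item[(c)] Conjecture~\ref{conj:edge} holds for all multigraphs of
sufficiently large maximum degree that have at most $s$ vertices, or
more generally that have no matching with more than $s$ edges.
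\end{enumerate}
\end{corollary}
Indeed, in a claw-free graph a vertex has at most two neighbors of
each color, so $\chi(G)>\Delta(G)/2$, which gives (a).  Item (b)
follows from $|V(G)|\le\alpha(G)\chi(G)$, and (c) is (b) applied to
line-graphs.

To our knowledge (b) was open already for $s=3$.  That case has a
further consequence.  Chudnovsky and Seymour \cite{CS} proved that
connected claw-free graphs with $\alpha\ge3$ satisfy $\chi\le2\omega$.
They also proved $ch\le 2\omega$, except possibly for graphs derived
from the Schl\"afli graph by deleting and replicating vertices.  These
have $\alpha\le3$, so by (b) at most finitely many exceptions remain.
Our value of $k_0$ is very large, and both conjectures remain open in
general.

\medskip

The proof uses no decomposition theorem.  We cut $G$ into $\chi(G)$
stable sets, called rows, and we color the rows in groups of bounded
size, with disjoint sets of colors.  In Section~\ref{sec:aligned} we
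construct groups in which one row can be exchanged for another.  In
Sections~\ref{sec:types} and~\ref{sec:drafts} we show that a bounded
change increases the number of colored rows, provided that we are free
to choose which rows are to be colored.  In Section~\ref{sec:main} the
exchanges remove this proviso.  Sorting colors by the lists that
contain them, and grouping them into bounded balanced families, goes
back to Alon, Tuza and Voigt \cite{ATV}.  Bounded improving steps are
in the spirit of Graver \cite{Gra}, and the exchanges play the role of
the absorbers of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

\medskip

Besides Ramsey's theorem we need three classical facts.
\begin{lemma}[Kierstead \cite{Kie}, Reed and Sudakov \cite{RS}]
\label{lem:pot}
A graph $G$ is $k$-choosable if it has an $L$-coloring whenever all
lists have size $k$ and their union has fewer than $|V(G)|$ colors.
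\end{lemma}

\begin{lemma}[Gordan's lemma]\label{lem:gordan}
For all positive integers $d,b$ there is an integer $g(d,b)$ such that
every finite family of vectors from $\{-b,\ldots,b\}^d$ with sum zero
can be partitioned into parts of size at most $g(d,b)$, each with sum
zero.
\end{lemma}
(The minimal non-empty zero-sum multisets of such vectors form an
antichain, which is finite by Dickson's lemma.)

\begin{theorem}[Bounded differences \cite{McD}]\label{thm:mcd}
Let $X$ be a function of $N$ independent random variables, such that
changing one variable changes $X$ by at most $c$.  Then
$\Pr(X\ge\mathbb{E}X+s)\le\exp(-2s^2/(Nc^2))$ for all $s>0$.
\end{theorem}

\section{Aligned rows}\label{sec:aligned}

In this section and the next two, $m$ is fixed and $G$ is a claw-free
graph whose vertex-set is partitioned into $k$ stable sets of size
$m$, called \emph{rows}.  The vertices of a row $a$ are
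$(a,1),\ldots,(a,m)$, and $(a,i)$ is said to be in \emph{position}
$i$.  A vertex has at most two neighbors in each row.  Every list
$L(a,i)$ has size $k$, and there are fewer than $mk$ colors in all.

A \emph{pattern} is a set of positions.  The pattern of a color $c$
\emph{on a row} $a$ is $\{i\mid c\in L(a,i)\}$.  We write $\one$ for
an all-one vector, and we compare vectors coordinatewise.  Put
\[
g_1=g(m,1),\qquad g_2=g(2m,1),\qquad
B=m\cdot\max\{g_2,\ g_1(3mg_1+1)^{m+1}\}.
\]

\begin{definition}[Block, packing]
A \emph{block} is a non-empty set of at most $B/m$ rows together with
an $L$-coloring of their union.  A \emph{packing} is a family of
blocks no two of which share a row or a color.
\end{definition}
A block uses at most $B$ colors.  A packing that covers all rows is an
$L$-coloring of $G$.

\begin{definition}[Aligned rows]
Let $\sigma$ be a permutation of the positions.  We write $i+1$ for
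$\sigma(i)$ and $i-1$ for $\sigma^{-1}(i)$.  A linearly ordered set of
rows is \emph{aligned} (by $\sigma$) if, for any two of its rows
$a<b$, every edge between them is of the form $(a,i)(b,i)$ or
$(b,i)(a,i+1)$.
\end{definition}

\begin{lemma}\label{lem:align}
Let $H$ be an ordered set of at least four rows.  Suppose that the set
$E=\{(i,j)\mid (a,i)\mbox{ is adjacent to }(b,j)\}$ is the same for
all rows $a<b$ of $H$.  Then $H$ is aligned by some permutation.
\end{lemma}
\begin{proof}
Let $(i,j)\in E$.  Then $(i,i)\in E$, for otherwise the vertices in
position $i$ of the first three rows and the vertex in position $j$ of
the fourth row induce a claw.  Similarly $(j,j)\in E$.  A vertex has
at most two neighbors in a row.  So, among the pairs $(i,j)\in E$ with
$i\ne j$, each position occurs at most once as first term and at most
once as second term.  Hence some permutation $\sigma$ satisfies
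$\sigma(j)=i$ for all these pairs.
\end{proof}

By Ramsey's theorem, every sufficiently large set of rows therefore
contains an aligned set of any prescribed size.

In an aligned set of rows, a \emph{chain} is a set of vertices, at
most one in each position, such that $a\le b$ whenever it contains
both $(a,i)$ and $(b,i+1)$.  Every chain is a stable set.  If a
pattern $P$ meets a cycle of $\sigma$ without containing it, then the
maximal runs $[j,l]=\{j,j+1,\ldots,l\}$ of $P$ on that cycle are
called \emph{arcs} of $P$.  A family of patterns is \emph{balanced, of
weight $w$}, if every position lies in exactly $w$ of its members.

\begin{lemma}\label{lem:tile}
Let $P_1,\ldots,P_n$ be a balanced family of weight $w$, and let $H$
be an aligned set of $w$ rows.  Then the vertices of $H$ can be
partitioned into chains $C_1,\ldots,C_n$, where the set of positions
of $C_x$ is $P_x$.  The rows of $H$ can be partitioned into sets,
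called \emph{atoms}, each of which has at most $g_1$ rows and is the
union of at most $g_1$ of these chains.

Moreover, if $[j,l-1]$ is a given arc of $P_1$, we may require that
$C_1$ contains $(a,j),\ldots,(a,l-1)$ for some row $a$, and that the
chain containing $(a,l)$ has no vertex in position $l-1$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:gordan} to the characteristic vectors of the
patterns and $w$ copies of $-\one$.  This splits the family into
balanced families of size and weight at most $g_1$.  Give each of them
as many rows as its weight; these sets of rows are the atoms.  It
remains to find the chains for one balanced family, and we may treat
each cycle of $\sigma$ separately.

Each pattern that contains the whole cycle takes the vertices of one
row on that cycle.  The other patterns cover all positions of the
cycle equally often, so as many of their arcs end at $i$ as start at
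$i+1$.  Hence these arcs can be arranged in circular sequences in
which each arc starts just after the previous one ends.  A sequence
that goes $w'$ times around the cycle is written on $w'$ unused rows.
Start at the first position $j$ of one of its arcs, in the earliest of
these rows, and pass to the next row each time position $j$ is reached
again.  The row never decreases along an arc, so we obtain chains.
For the last assertion, start with the given arc.  The next arc of its
sequence then starts at $(a,l)$.
\end{proof}

\begin{definition}[Depot]
A \emph{depot} is a triple $(H,R,\pi)$, where $H$ is an aligned set of
rows, $R$ is a set of colors, and $(\pi(c))_{c\in R}$ is a balanced
family of weight $|H|$ such that $\pi(c)$ is contained in the pattern
of $c$ on every row of $H$.
\end{definition}
By Lemma~\ref{lem:tile}, a depot yields a packing that covers exactly
$H$ and uses exactly the colors $c\in R$ with $\pi(c)\ne\emptyset$.
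If we remove from the depot some blocks of this packing (with their
colors) and some of its unused colors, what remains is again a depot.

\begin{lemma}\label{lem:swap}
Let $\delta=1/(2mg_2)$ and $h_0=2^{m^2}g_2+1$.  Let $(H,R,\pi)$ be a
depot with $|H|=h\ge h_0$, and let $b\notin H$ be a row such that
$\bigl||L(b,i)\cap R|-h\bigr|\le\delta h$ for all $i$.  Then, for
every $a\in H$, there is a packing that covers exactly
$(H\setminus\{a\})\cup\{b\}$ and uses only colors from $R$.
\end{lemma}
\begin{proof}
For each $c\in R$ form the vector in $\{0,1\}^{2m}$ that records
$\pi(c)$ and the pattern of $c$ on $b$.  Add $h$ copies of $-\one$,
and at most $m\delta h$ signed unit vectors that make the sum zero.
Apply Lemma~\ref{lem:gordan}.  At least $h/g_2>m\delta h$ parts
contain one of the copies of $-\one$, so one of these parts contains
none of the added unit vectors.  It gives a set $R'\subseteq R$ and an
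integer $w$, with $1\le w\le g_2$, such that all the sets
\[
L'(v)=L(v)\cap R'\quad(v\in b),\qquad
Z_i=\{c\in R'\mid i\in\pi(c)\}\quad(1\le i\le m)
\]
have size $w$.  Choose a set $H'$ of $w-1$ rows of $H\setminus\{a\}$
that are all joined to $b$ in the same way.  Form a bipartite graph in
which a vertex of $b$ is adjacent to a position $i$ if it is adjacent
in $G$ to the vertices of $H'$ in position $i$.  This graph has
maximum degree at most $2$.  We claim that:
\begin{equation}\tag{1}
\longbox{The row $b$ has an $L'$-coloring in which, for every $i$, at
most one color of $Z_i$ appears on the neighbors of $i$.}
\end{equation}
Suppose that $i$ has two neighbors $v,v'$ and that $v$ has color $c$.
If $c\notin Z_i$, color $v'$ arbitrarily.  If $c\in Z_i\cap L'(v')$,
give $c$ to $v'$.  Otherwise $L'(v')\ne Z_i$, and we give $v'$ a color
outside $Z_i$.  This rule handles every path component.  On a cycle
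component, if all the sets $L'(v)$ and $Z_i$ are equal, use a single
color.  If not, some adjacent $v,i$ satisfy $L'(v)\neq Z_i$.  Give $v$
a color outside $Z_i$ and apply the rule around the cycle, going away
from $i$.  Thus (1) holds.

For $c\in R'$, delete $i$ from $\pi(c)$ whenever $c$ appears on a
neighbor of $i$.  By (1) each position still lies in at least $w-1$ of
these patterns.  After further deletions they form a balanced family
of weight $w-1$, and Lemma~\ref{lem:tile} extends the coloring to
$H'$.  So $H'\cup\{b\}$ is a block colored from $R'$.  The other $h-w$
rows of $H\setminus\{a\}$ form a depot with $R\setminus R'$, which
provides the remaining blocks.
\end{proof}

\section{Common and rare types}\label{sec:types}

An \emph{item} is an ordered set of at least one and at most $B$
colors, together with an integer \emph{cost} between $0$ and $B$.  In
the application an item will be the color set of a block, and its cost
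will be the number of rows that are lost if we take these colors back.

The \emph{type} of an item on a row consists of its cost and of the
sequence of the patterns of its colors on that row.  Let $T$ be the
number of possible types, and let $g_3=g(m,B)$; both depend only on
$m$.  The \emph{cover} of a type $t$ is the sum of the characteristic
vectors of its patterns, and its \emph{excess} is
\[
e(t)=\mathrm{cover}(t)-\mathrm{cost}(t)\,\one .
\]
A \emph{combination} is a finite multiset of types.  Its cost, cover
and excess are the sums over its members, and it is \emph{solvent} if
its excess is non-negative.  By Lemma~\ref{lem:gordan}, applied after
adding negative unit vectors, every solvent combination splits into
solvent combinations of size at most $g_3$.

We would like to find a few items that have the same type on many rows
and whose total excess is at least $\one$.  This is not always
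possible, because each row may depend on colors that few other rows
have in the same positions.  The following structure is a substitute.

\begin{definition}[Supply]
Let $A\ge4$ be an integer.  An \emph{$A$-supply} consists of an
aligned set $H$ of $A$ rows, two disjoint sets of types, called
\emph{common} and \emph{rare}, and the following data, in which all
the items are pairwise disjoint.
\begin{itemize}
\item[(S1)] For each common type, $A$ items that have this type on
every row of $H$.
\item[(S2)] For each rare type $t$, two common types $t^-$ and $t^+$,
and for each $a\in H$ an item $\beta(a,t)$ that has type $t$ on $a$,
type $t^-$ on the earlier rows of $H$, and type $t^+$ on the later
rows of $H$.
\item[(S3)] A combination $K_0$ of at most $g_3$ common types and an
integer $w_0\ge1$ such that $\mathrm{cover}(K_0)\ge w_0\one$ and
$\mathrm{cost}(K_0)\le w_0$.
\item[(S4)] A \emph{level}, equal to $0$ for each common type and
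between $1$ and $m+1$ for each rare type.  For every rare type $t$,
each of $t^-,t^+$ belongs to a solvent combination of at most $g_3$
common or rare types, all of lower level than $t$.
\item[(S5)] A combination $K_1$ of at most $g_3$ types, with excess at
least $\one$, and for each member of $K_1$ that is neither common nor
rare, an item that has this type on every row of $H$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:supply}
Let $A\ge4$, and let $k$ be sufficiently large in terms of $m$ and
$A$.  Let $\cal I$ be a family of pairwise disjoint items, let $F$ be
a set of at least $\sqrt k$ rows, and let $h\ge k/2$ be an integer
that exceeds the total cost of $\cal I$.  Suppose that the list of
every vertex in a row of $F$ contains at least $h$ colors from items
of $\cal I$.  Then there is an $A$-supply with rows in $F$ and items
in $\cal I$.
\end{lemma}
\begin{proof}
Let $A'$ be such that every coloring of the pairs of an $A'$-element
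set with $2^{m^2}T^{2T}$ colors has a monochromatic subset of size
$A$.  Put
\[
Q=g_3TA+1,\qquad \theta=\frac1{4T^2A'^2},\qquad
\eta=\min\Bigl\{\frac{\theta^2}{4ATQ},\ \frac1{16mg_3BT}\Bigr\}.
\]
Let $n_t(a)$ be the number of items of $\cal I$ that have type $t$ on
row $a$.  It is less than $mk$.  Sort the rows of $F$ according to the
values of $\min\{n_t(a),A\}$ and $\lfloor\log_2(1+n_t(a))\rfloor$ for
all $t$, and replace $F$ with a largest class.  This divides $|F|$ by
at most a fixed power of $\log k$, and now:
\begin{equation}\tag{1}
\longbox{For all $a,b\in F$ and all $t$ we have $n_t(a)\le2n_t(b)$ and
$\min\{n_t(a),A\}=\min\{n_t(b),A\}$.}
\end{equation}

Next we \emph{fix} some items, each with a type.  Suppose that fewer
than $A$ items have been fixed with type $t$, and that some unfixed
item has type $t$ on at least $\eta|F|$ rows of $F$.  Then we fix this
item with type $t$ and replace $F$ with the set of those rows.  This
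process stops after at most $AT$ steps, so the final set $F$ is as
large as we wish when $k$ is large.  Each fixed item has the same type
on all rows of $F$.  Call a type \emph{common} if $A$ items were fixed
with it.  Then (S1) holds for every $H\subseteq F$, and:
\begin{equation}\tag{2}
\longbox{If $t$ is not common, every unfixed item has type $t$ on
fewer than $\eta|F|$ rows of $F$.}
\end{equation}
Choose a row $a_0\in F$ and put $n_t=n_t(a_0)$.  Call $t$ \emph{rare}
if it is not common and some unfixed item has type $t$ on $a_0$.  Let
$t$ be rare.  Fewer than $A$ items are fixed with type $t$, so by (1)
every row $a\in F$ has an unfixed item of type $t$.  It follows that
$a$ has at least $n_t(a)/A\ge n_t/(2A)$ of them.

\medskip

\emph{The combinations $K_0$ and $K_1$.}  Take the excess of the type
on $a_0$ of each item of $\cal I$.  Add $h-\mathrm{cost}({\cal I})$
copies of $-\one$, which we call \emph{debts}.  The sum is
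non-negative by hypothesis, so we can add negative unit vectors to
make it zero.  Split this family into \emph{parts} by
Lemma~\ref{lem:gordan}.  The \emph{weight} of a part is the cost of
its items plus its number of debts.  The types in a part of weight $w$
form a combination with cover at least $w\one$ and cost at most $w$;
in particular this combination is solvent.

Some part contains a debt, and we let $K_1$ be its combination.  Its
items whose types are neither common nor rare are fixed, so (S5)
holds.

The weights add up to $h$ and each is at most $g_3B$.  So at least
$k/(2g_3B)$ parts have positive weight.  At most $k/(4g_3B)$ parts
contain a type $t$ with $n_t\le k/(4g_3BT)$.  Hence some part of
positive weight contains only types with $n_t>k/(4g_3BT)$, and we let
$K_0$ be its combination.  For each of its types, (1) gives
$n_t(a)>k/(8g_3BT)$ for all $a\in F$.  If $t$ were not common, then by
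(2) the average of $n_t(a)$ over $F$ would be at most $A+\eta mk$,
which is smaller.  So (S3) holds.

\medskip

\emph{The items $\beta(a,t)$.}  Let $t$ be rare.  Call an unfixed item
\emph{$t$-bad} if, for some type $s$ with $n_s<Qn_t$, it has type $s$
on at least $\theta|F|$ rows of $F$.  By (1) there are at most
$2TQn_t/\theta$ such items.  By (2) each of them has type $t$ on fewer
than $\eta|F|$ rows.  Hence the number of rows on which all unfixed
items of type $t$ are $t$-bad is at most
\[
\frac{(2TQn_t/\theta)\,\eta|F|}{n_t/(2A)}\le\theta|F| .
\]
So for all but at most $T\theta|F|$ rows $a$, which we call
\emph{good}, we can choose for each rare $t$ an unfixed item
$\beta(a,t)$ that has type $t$ on $a$ and is not $t$-bad.

Say that a row $b$ \emph{suits} a good row $a$ if, for every rare $t$,
the type $s$ of $\beta(a,t)$ on $b$ is common and satisfies
$n_s\ge Qn_t$.  Any type that $\beta(a,t)$ has on at least $\theta|F|$
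rows has these two properties, by (2) and because $\beta(a,t)$ is not
$t$-bad.  So at most $T^2\theta|F|$ rows do not suit $a$.  Pick $A'$
rows of $F$ independently at random.  With probability at least
$1-A'T\theta-A'^2T^2\theta-A'^2/|F|>0$, they are distinct and good and
each suits all the others.

Take $A'$ such rows and order them arbitrarily.  Color each pair $a<b$
with the set of edges between $a$ and $b$ (viewed as pairs of
positions), the types of the items $\beta(a,t)$ on $b$, and the types
of the items $\beta(b,t)$ on $a$.  Let $H$ be a monochromatic set of
$A$ rows.  It is aligned by Lemma~\ref{lem:align}.  The items
$\beta(a,t)$ with $a\in H$ are distinct, since each has the rare type
$t$ on $a$ and common types on the other rows of $H$.  So (S2) holds,
and moreover:
\begin{equation}\tag{3}
\mbox{Every rare type $t$ satisfies $n_{t^-}\ge Qn_t$ and
$n_{t^+}\ge Qn_t$.}
\end{equation}

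\emph{The levels.}  Let $S_0$ be the set of common types.  Let
$S_{i+1}$ consist of $S_i$ and of the rare types $t$ such that each of
$t^-,t^+$ belongs to a solvent combination of types from $S_i$.  We
claim that:
\begin{equation}\tag{4}
\mbox{Every rare type belongs to some $S_i$.}
\end{equation}
Suppose not, and choose a counterexample $t$ with $n_t$ maximum.  Let
$s\in\{t^-,t^+\}$.  By (3), at least $Qn_t/g_3>TAn_t$ parts contain
the type $s$.  At most $TAn_t$ parts contain a type $s'$ with
$n_{s'}\le An_t$.  So some part contains $s$ and has only types $s'$
with $n_{s'}>An_t$.  Each such type is common or rare, since
$n_{s'}>A$, and it belongs to some $S_i$ by the choice of $t$.  As
this holds for both values of $s$, the type $t$ belongs to some $S_i$,
a contradiction.  Thus (4) holds.

Consider the cone in $\mathbb{R}^m$ generated by the negative unit
vectors and the vectors $e(s)$ with $s\in S_i$, and let $V_i$ be the
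largest linear subspace that it contains.  The generators are
integral, so a common type $s$ belongs to a solvent combination of
types from $S_i$ if and only if $e(s)\in V_i$.  Hence $S_{i+1}$
consists of $S_0$ and of the rare types $t$ with
$e(t^-),e(t^+)\in V_i$.  Since $V_0\subseteq V_1\subseteq\cdots$, we
have $V_i=V_{i+1}$ for some $i\le m$, and then the sequence
$S_{i+1},S_{i+2},\ldots$ is constant.  By (4), all rare types lie in
$S_{m+1}$.  Define the level of $t$ as the least $i$ with $t\in S_i$.
Then (S4) holds.
\end{proof}

\section{Drafts}\label{sec:drafts}

We now turn a supply into a coloring.  We first pretend that an item
of rare type $t$ can have type $t$ on all rows, and then we remove
this pretence, one level at a time.

\begin{lemma}\label{lem:draft}
There is an integer $A\ge4$, depending only on $m$, with the following
property.  For every $A$-supply there are a family $\cal Y$ of at most
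$A$ of its items and a packing that uses only colors from $\cal Y$,
covers only rows of the supply, and covers more rows than the total
cost of $\cal Y$.
\end{lemma}
\begin{proof}
Let $H$ be the set of rows of the supply, aligned by $\sigma$.  We
work with an ordered set of \emph{formal} rows, which will be
identified with rows of $H$ at the end.  The definition of a chain and
Lemma~\ref{lem:tile} depend only on the order and on $\sigma$, so they
apply to formal rows.

A \emph{draft} consists of an ordered set of formal rows and a family
of \emph{tokens}.  Each token has a type $t$, and it owns one chain,
possibly empty, for each pattern of $t$.  These chains partition the
vertices.  There are two kinds of tokens.
\begin{itemize}
\item
A \emph{plain} token of type $t$: its $x$-th chain uses only positions
from the $x$-th pattern of $t$.
\item
A token of rare type $t$ that is \emph{bound} to a row $a$: its $x$-th
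chain may contain $(b,i)$ only if $i$ lies in the $x$-th pattern of
$t^-$, $t$ or $t^+$, according as $b<a$, $b=a$ or $b>a$.  At most one
token of each type is bound to a given row.
\end{itemize}
The \emph{gain} of a draft is its number of rows minus the total cost
of its tokens.  Note that $t^-$, $t$ and $t^+$ have the same cost and
the same number of patterns.

We start with one plain token for each member of $K_1$ and with
$\mathrm{cost}(K_1)+1$ rows.  By (S5) we can shrink the patterns to a
balanced family of that weight.  Then Lemma~\ref{lem:tile} gives a
draft of gain $1$, whose rows are partitioned into atoms.

\medskip

\emph{Spare drafts.}  Let $t$ be rare and $s\in\{t^-,t^+\}$.  Take the
combination $K$ containing $s$ that is given by (S4), add $B$ copies
of $K_0$, and put $w=\mathrm{cost}(K)+Bw_0$.  The resulting
combination has cover at least $w\one$ and cost at most $w$.
\emph{Mark} one of its members of type $s$.  This member covers each
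position at most $B\le w$ times, so we can shrink the patterns of the
other members to obtain a balanced family of weight $w$.  By
Lemma~\ref{lem:tile} we get a draft on $w$ new rows, partitioned into
atoms, which we call a \emph{spare draft for $s$}.  Its gain is
non-negative, and its size is bounded in terms of $m$.  Its tokens are
plain and have lower level than $t$, and each chain of the marked
token uses all the positions of its pattern.

We may put a spare draft \emph{first} or \emph{last}, that is, before
or after all the rows of the current draft.  This does not decrease
the gain.  To \emph{add a late copy of $\beta(a,t)$} is to put last a
spare draft for $t^+$ and to turn its marked token into a token of
type $t$ bound to $a$.  To \emph{add an early copy} is to do the same
with a spare draft for $t^-$ that is put first.

\medskip

\emph{Eliminating a plain token of rare type.}  We treat the rare
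types one after the other, in non-increasing order of level.  Let $t$
be the current type, and consider in turn each plain token of type
$t$.  We change its type to $t^+$, which preserves the gain, and we
repair its chains as follows.

Fix $x$.  Let $C$ be the $x$-th chain of the token, and let
$P^-,P,P^+$ be the $x$-th patterns of $t^-,t,t^+$.  Remove from $C$
all the vertices whose positions are not in $P^+$.  We put these
\emph{loose} vertices into other chains, one at a time.  Let $v$ be a
loose vertex and let $l$ be its position, so $l\in P\setminus P^+$.

\medskip

{\bf Case 1:} $l-1\notin P^+$.  Let $a$ be the row of $v$.  Add a late
copy of $\beta(a,t)$, unless this was done before, and put $v$ into
the $x$-th chain of the bound token.  That set consists of vertices of
later rows, in positions from $P^+$, and of vertices $(a,i)$ with
$i-1,i\notin P^+$.  So it is still a chain.

\medskip

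In the other cases $P^+$ has an arc $[j,l-1]$.  Different loose
vertices of $C$ give different arcs, and we will change $C$ only on
this arc.  We use a spare draft $\cal S$ for $t^+$, chosen by the last
assertion of Lemma~\ref{lem:tile}.  Thus the $x$-th chain $M$ of its
marked token contains $(a,j),\ldots,(a,l-1)$ for some row $a$ of
$\cal S$, and the chain $X$ that contains $(a,l)$ has no vertex in
position $l-1$.

\medskip

{\bf Case 2:} $l-1\in P^+$, and $P^-$ contains neither $l$ nor $l+1$.
Put $\cal S$ last, and add an early copy of $\beta(a,t)$.  Move
$(a,l)$ from $X$ to the $x$-th chain of the bound token.  This is
allowed, because $l\in P$, and the other vertices of that chain lie in
earlier rows and avoid the positions $l$ and $l+1$.  Then put $v$ into
$X$.  This is allowed, because $v$ lies before all the rows of
$\cal S$ and $X$ has no vertex in position $l-1$.

\medskip

{\bf Case 3:} $l-1\in P^+$, and $P^-$ contains $l$ or $l+1$.  Put
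$\cal S$ first, add a late copy of $\beta(a,t)$, and let $D$ be the
$x$-th chain of the bound token.  All vertices of $M$ lie before those
of $C$, which lie before those of $D$.  If $[j,l-1]\subseteq P$, put
$W=W'=[j,l-1]$.  Otherwise let $p$ be the last position of $[j,l-1]$
that is not in $P$, let $W$ be the (possibly empty) part of the arc
after $p$, and put $W'=W\cup\{p\}$.  In the latter situation $C$ has
no vertex in position $p$.  Make the following three moves
simultaneously.
\begin{itemize}
\item The vertices of $C$ with positions in $W$ go to $M$.
\item The vertices of $D$ with positions in $W'$ go to $C$.
\item The vertices $(a,i)$ with $i\in W\cup\{l\}$ go to $D$.
\end{itemize}
In each of $M$ and $C$, a final segment of the arc $[j,l-1]$ now lies
in later rows than before, so they are still chains.  The new vertices
of $D$ lie in row $a$, in consecutive positions from $P$.  The other
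vertices of $D$ lie in later rows, and none of them is in the position
just before $W\cup\{l\}$.  So $D$ is a valid chain for the bound
token.  The chain $X$ has lost $(a,l)$, and it remains to place $v$.

Suppose that one of $P^-,P^+$ contains exactly one of $l,l+1$.  Put
first a spare draft for the corresponding type.  In that draft equally
many chains use positions $l$ and $l+1$, and one chain uses exactly
one of the two.  So some chain $Y$ has a vertex $y$ in position $l$
and none in position $l+1$.  Move $y$ to $X$, and put $v$ into $Y$.
The set $X$ is a chain, since $y$ is earlier than its other vertices
and none of them is in position $l-1$.  The set $Y$ is a chain, since
$v$ is later than its other vertices and none of them is in position
$l+1$.

Otherwise we have $l,l+1\in P^-$ and $l,l+1\notin P^+$.  If $X$ has a
vertex $z$ in position $l+1$, choose a row $a'$ of the spare draft in
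which $D$ was created, and add a late copy of $\beta(a',t)$.  Move $z$
to the $x$-th chain of this new bound token.  This is allowed, because
$z$ lies before $a'$ and $l+1\in P^-$, while the other vertices of
that chain lie after $a'$ and avoid the positions $l$ and $l+1$.  Now
$X$ has no vertex in the positions $l-1$, $l$, $l+1$, and we put $v$
into $X$.

\medskip

This completes the elimination.  In Cases 2 and 3, tokens are bound
only to distinct rows that were created during the treatment of $t$.
The chains of the plain tokens of type $t$ do not meet such rows, so
Case 1 never concerns them.  Hence no two tokens of type $t$ are bound
to the same row, and we still have a draft of gain at least $1$.

Eliminating one token adds at most $3mB$ spare drafts, whose plain
tokens have lower level.  There are at most $m+2$ levels.  So the
process ends with a draft that has no plain token of rare type, and
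whose numbers of rows and tokens are bounded in terms of $m$ alone.
Let $A\ge4$ be such a bound.  We claim that:
\begin{equation}\tag{1}
\longbox{The rows of the final draft can be partitioned into sets of
at most $B/m$ rows, such that every chain lies within one set.}
\end{equation}
Each atom is initially a set on its own.  When we treat a loose vertex
$v$ of $C$, we modify chains from at most three atoms of spare drafts
(note that $M$ and $X$ lie in the same atom).  We merge these atoms
with the set that contains $v$, and we call each newly merged atom a
\emph{child} of the atom in which $C$ was created.  Each of these
atoms was still a set on its own, except that in Case 1 it may already
have been merged with the set containing the row of $v$.  Therefore
every set is a rooted tree of atoms, and every chain lies within one
set.  An atom has at most $g_1$ chains and so at most $3mg_1$
children.  The plain tokens of a child have lower level than the token
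whose elimination attached it, so the tree has depth at most $m+1$.
Hence it has at most $(3mg_1+1)^{m+1}$ atoms, each with at most $g_1$
rows.  Thus (1) holds.

\medskip

Finally, identify the formal rows with rows of $H$, preserving their
order.  Replace each token of type $t$ bound to $a$ with the item
$\beta(a,t)$, and replace the plain tokens with distinct items from
(S1) and (S5).  Let $\cal Y$ be the family of these items.  Give the
$x$-th color of each item to the $x$-th chain of its token.  Every
vertex receives a color from its list, and every color is used on a
single chain, which is a stable set.  By (1) we obtain a packing, and
it covers more rows than the cost of $\cal Y$ because the gain is
positive.
\end{proof}

\section{Dense claw-free graphs}\label{sec:main}

We are ready to prove Theorem~\ref{thm:main}, which we state again.
\begin{theorem}
For every integer $m\ge1$ there is an integer $k_0$ such that every
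claw-free graph $G$ with $\chi(G)\ge k_0$ and $|V(G)|\le m\chi(G)$
satisfies $ch(G)=\chi(G)$.
\end{theorem}
\begin{proof}
Let $k=\chi(G)$, and assume that $k$ is sufficiently large in terms of
$m$.  Choose a $k$-coloring that minimizes the sum of the squares of
the sizes of its classes.  Any two classes induce a disjoint union of
paths and even cycles.  If their sizes differed by at least two, we
could decrease the sum by switching the colors on one path (this
argument is due to de Werra \cite{dW}).  So each class has at most $m$
vertices.  By adding isolated vertices we may assume that each has
exactly $m$, and we take the classes as rows.  By Lemma~\ref{lem:pot}
it suffices to consider lists of size $k$ with fewer than $mk$ colors
in all.  So we are in the setting of Section~\ref{sec:aligned}, and we
must find a packing that covers all rows.

The \emph{items of a packing} are the color sets of its blocks, each
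with cost equal to its number of rows, and the single unused colors,
each with cost $0$.  Let $u$ denote the number of rows that the
current packing does not cover.  The total cost of its items is $k-u$.
Let $A$ be given by Lemma~\ref{lem:draft}.  When a family $\cal I$ of
items and a set $F$ of rows satisfy the hypothesis of
Lemma~\ref{lem:supply}, then Lemma~\ref{lem:draft} gives a family
${\cal Y}\subseteq{\cal I}$ and new blocks, with at most $A$ items and
at most $A$ rows.  We call this an \emph{improvement within $F$}.  If
$F$ consists of uncovered rows, then deleting the blocks that
correspond to $\cal Y$ and adding the new blocks decreases $u$.
Taking all the items and $h=k$, we see that:
\begin{equation}\tag{1}
\longbox{If $u\ge1$, there is an improvement within every set of at
least $\sqrt k$ rows, covered or not.}
\end{equation}

\emph{The depots.}  Let $\delta$ and $h_0$ be as in
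Lemma~\ref{lem:swap}.  Put $\varepsilon=\delta/(100AB)$ and
$\gamma=\varepsilon/(20m)$.  Fix an integer
$r\ge\max\{2h_0,\,2m/(\gamma\varepsilon^2)\}$ that depends only on
$m$, and put $J=\lfloor k/(100r)\rfloor$.  Form disjoint sets of
colors $R_1,\ldots,R_J$ at random: independently, each color goes to
$R_j$ with probability $r/k$ for each $j$, and otherwise to none of
these sets.  Say that a row $b$ \emph{fits} $j$ if
$\bigl||L(b,i)\cap R_j|-r\bigr|\le\varepsilon r$ for all $i$.  We may
assume that:
\begin{equation}\tag{2}
\longbox{Every row fits all but at most $\gamma J$ indices, and
$|R_j|\le20mr$ for all but at most $J/10$ indices $j$.}
\end{equation}
Indeed, by Chebyshev's inequality $b$ fails to fit a given index with
probability at most $m/(\varepsilon^2r)\le\gamma/2$.  Moving one color
changes the number of indices that $b$ fits by at most $2$.  So, by
Theorem~\ref{thm:mcd}, the first assertion fails with probability at
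most $k\exp(-\gamma^2J^2/(8mk))$, which tends to $0$.  Since
$\mathbb{E}|R_j|\le mr$, two applications of Markov's inequality show
that the second assertion holds with probability at least $1/2$.  Thus
we may assume (2).

By (2), at most $2\gamma J$ indices are fitted by fewer than $k/2$
rows.  So there is a set $\cal J$ of at least $4J/5$ indices $j$ such
that $|R_j|\le20mr$ and at least $k/2$ rows fit $j$.  For each
$j\in\cal J$ in turn, choose an aligned set $H_j$ of
$\lceil(1-\varepsilon)r\rceil$ rows, not chosen before, that fit $j$
and are such that each color of $R_j$ has the same pattern on all of
them.  This is possible by the pigeonhole principle, Ramsey's theorem
and Lemma~\ref{lem:align}, since at most $rJ\le k/100$ rows are chosen
altogether.  After shrinking the patterns we obtain a depot
$(H_j,R_j,\pi_j)$, which we call \emph{depot $j$}.  Our initial
packing consists of the blocks of these depots.  The \emph{items of
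depot $j$} are the items of the packing that are contained in $R_j$,
including its unused colors.  We claim that:
\begin{equation}\tag{3}
\longbox{We can reach $u\le3\varepsilon rJ$ without touching any item
of a depot.}
\end{equation}
Let $N=\sum_{j\in\cal J}|H_j|$.  By (2), the number of colors that a
list has in the depots is at most
\[
(1+\varepsilon)r|{\cal J}|+20mr\gamma J\le N+3\varepsilon rJ .
\]
So every list has at least $h=\lceil k-N-3\varepsilon rJ\rceil\ge k/2$
colors in the other items, whose total cost is $k-N-u$.  As long as
$u>3\varepsilon rJ$, this cost is less than $h$ and we have
$u\ge\sqrt k$.  So these other items give an improvement within the
set of uncovered rows.  Thus (3) holds.

\medskip

Next, as long as $u\ge\sqrt k$, we apply (1) to the set of uncovered
rows.  Whenever an item of a depot belongs to $\cal Y$, the depot
permanently \emph{loses} this item, that is, its colors and its rows.
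What remains is still a depot, and its blocks are still in the
packing.  By (3) there are at most $3\varepsilon rJ$ such steps, so at
most $J/10$ depots lose more than $30\varepsilon rA$ items.  Call the
other depots \emph{available}.  Now $u<\sqrt k$, and at least $7J/10$
depots are available.  We observe that:
\begin{equation}\tag{4}
\longbox{If depot $j$ is available and loses at most $A$ further
items, then Lemma~\ref{lem:swap} applies to it and to every row
outside it that fits $j$.}
\end{equation}
Indeed, the depot has then lost at most $31\varepsilon rAB$ rows and
at most that many colors.  So its number of rows, and the number of
its colors in each list of a row that fits $j$, all lie between
$(1-32\varepsilon AB)r$ and $(1+\varepsilon)r$.  The number of rows is
thus at least $r/2\ge h_0$, and these numbers differ by at most
$33\varepsilon ABr\le\delta r/2$.  Thus (4) holds.

\medskip

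We finish by proving that:
\begin{equation}\tag{5}
\longbox{If $u\ge1$ and at least $J/2$ depots are available, we can
decrease $u$ by one while changing at most $3A$ available depots.}
\end{equation}
Choose a row $a_j$ in each available depot $j$.  By (2) there are at
most $\gamma J^2$ pairs $(j',j)$ such that $a_{j'}$ does not fit $j$.
Hence at least $J/4$ available depots $j$ are such that all but at
most $4\gamma J$ of the rows $a_{j'}$ fit $j$.  Let $F$ be the set of
the rows $a_j$ of these depots.  By (1) there is an improvement within
$F$.  Let $\cal Y$ be its family of items and let
$q=\mathrm{cost}({\cal Y})+1$, so $q\le A$.  By discarding rows from
the new blocks, we may assume that they cover a set $F'$ of exactly
$q$ rows.

Delete the blocks that correspond to $\cal Y$, and let the depots lose
the items of $\cal Y$.  There are now $u+q-1\ge q$ uncovered rows.
Suppose that some row $a_j\in F'$ is covered.  Then it still belongs
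to depot $j$, and some row $b\notin F'$ is uncovered.  Choose an
available depot $j'$ such that $b$ fits $j'$ and $a_{j'}$ fits $j$,
and which has no row in $F'$, has lost no item of $\cal Y$, and has
not been chosen before in this step.  This is possible because at most
$5\gamma J+3A<J/2$ depots are excluded.  By (4), we can use
Lemma~\ref{lem:swap} to recolor depot $j'$ with $b$ in place of
$a_{j'}$, and then to recolor depot $j$ with $a_{j'}$ in place of
$a_j$.  The effect is that $b$ becomes covered and $a_j$ becomes
uncovered.  No other row changes its status, and the colors of
$\cal Y$ remain unused.

The rows of $F'$ come from different depots, so we can repeat this
until all of $F'$ is uncovered.  Then we add the new blocks, which
leaves $u-1$ uncovered rows.  At most $A$ depots have lost an item and
at most $2A$ have been recolored.  Thus (5) holds.

\medskip

After each application of (5) we declare the changed depots
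unavailable.  Fewer than $\sqrt k$ applications are needed, and
$3A\sqrt k<J/5$, so at least $J/2$ depots are available each time.  We
end with $u=0$, that is, with an $L$-coloring of $G$.
\end{proof}

\end{document}
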